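# The adaptivity gap of influence maximization in the linear threshold model

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Peng, Schoenebeck and Tao asked for the adaptivity gap of influence maximization in the linear threshold model, under full-adoption feedback and under myopic feedback. We determine the first up to a polylogarithmic factor and the second up to a constant factor.

With full-adoption feedback, the worst-case gap on $n$ vertices is $\widetilde\Theta(\sqrt n)$, and it is unbounded already for two seeds. With myopic feedback, the gap is at most $e$, and this holds in every triggering model. For the independent cascade model with myopic feedback, we also lower the best known upper bound from $2e/(e-1)\approx3.164$ to $2$.

The upper bounds adapt the direct threshold–surplus argument that Qin, Zhang, Zhang and Zhu used for Pandora's problem with deadlines. The lower bound comes from a slowly growing Wright–Fisher population.

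## 1. Introduction

### 1.1 The problem

We use the live-arc formulation of Kempe, Kleinberg and Tardos [KKT03]. Let $V$ be a set of $n$ vertices. In a **triggering model**, each vertex $w$ independently draws a set $\mathrm{In}(w)\subseteq V\setminus\{w\}$ from a known distribution. The arc $v\to w$ is *live* if $v\in\mathrm{In}(w)$. Write $\mathrm{Out}(v)=\{w:v\in\mathrm{In}(w)\}$.

A seed set $S$ *activates* the set $R(S)\supseteq S$ of vertices reachable from it along live arcs. Its influence is $\sigma(S)=\mathbb E|R(S)|$. There are two standard special cases.

- **Independent cascade (IC).** All arcs are live independently.
- **Linear threshold (LT).** There are weights $b_{vw}\ge0$ with $\sum_v b_{vw}\le1$. Vertex $w$ picks the single *parent* $v$ with probability $b_{vw}$, and no parent with the remaining probability. An LT instance is *uniform* if every vertex that has in-neighbours picks one of them uniformly.

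An adaptive policy chooses at most $k$ seeds one at a time, where $1\le k\le n$. Golovin and Krause [GK11] introduced two kinds of feedback.

- **Myopic.** After seeding $v$, the policy sees $\mathrm{Out}(v)$.
- **Full adoption.** After seeding $v$, it sees $\mathrm{Out}(w)$ for every $w\in R(\{v\})$.

Let $\mathrm{Myo}_k$ and $\mathrm{Full}_k$ be the optimal expected numbers of activated vertices under these two kinds of feedback. The static and prophet values are
$$\mathrm{Stat}_k=\max_{|S|\le k}\sigma(S),\qquad \mathrm{Pro}_k=\mathbb E\max_{|S|\le k}|R(S)|.$$
Clearly $\mathrm{Stat}_k\le\mathrm{Myo}_k\le\mathrm{Full}_k\le\mathrm{Pro}_k$. The **adaptivity gaps** are the worst-case values of $\mathrm{Myo}_k/\mathrm{Stat}_k$ and $\mathrm{Full}_k/\mathrm{Stat}_k$.

### 1.2 Previous results

For IC with myopic feedback, Peng and Chen [PC19] showed that the gap lies in $[e/(e-1),4]$. D'Angelo, Poddar and Vinci [DPV21] improved the upper bound to $2e/(e-1)$.

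For IC with full adoption, following [CP19, DPV23], the best bounds are due to de Azevedo and Hennebelle [AH26]. The gap is at least $(3+\sqrt5)/2$ and at most $O(\log n/\log\log n)$.

Chen, Peng, Schoenebeck and Tao [CPST22] showed that the full-adoption gap is unbounded for general triggering models. They showed the same for a variant of LT in which only prescribed vertices may be seeded. They list the gaps of LT itself, under both kinds of feedback, as "important open problems"; see also [PC19]. To our knowledge, it was not known whether either LT gap is bounded.

### 1.3 New results

**Theorem 1 (LT, full adoption).**

**(a)** Every LT instance satisfies
$$\mathrm{Full}_k\le \mathrm{Pro}_k\le\bigl(1+\sqrt{n/k}\bigr)\,\mathrm{Stat}_k .$$

**(b)** If $n\ge2$ and $\lceil24\ln n\rceil\le k\le n$, there is an acyclic uniform LT instance on $n$ vertices with
$$\mathrm{Full}_k\ge\frac{\lfloor\sqrt{n/(2k)}\rfloor}{8\lceil24\ln n\rceil}\,\mathrm{Stat}_k .$$

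**(c)** For every fixed $k\ge2$, there are acyclic uniform LT instances on $n$ vertices with $\mathrm{Full}_k/\mathrm{Stat}_k=\Omega_k(\log^{k-1}n)$.

In particular, the worst case over all budgets lies between $\Omega(\sqrt n/\log^{3/2}n)$ and $1+\sqrt n$.

**Theorem 2 (myopic feedback).** In every triggering model, and hence in LT, $\mathrm{Myo}_k\le e\cdot\mathrm{Stat}_k$.

**Theorem 3 (IC, myopic feedback).** In every IC instance, $\mathrm{Myo}_k\le2\,\mathrm{Stat}_k$.

### 1.4 Method

Earlier work on Pandora's problem with deadlines composed two reductions that each lose a factor $2$. Qin, Zhang, Zhang and Zhu [QZZZ26] instead bound the adaptive optimum directly by a *threshold* plus a sum of *surpluses*, in the manner of Samuel-Cahn [SC84]. One simple strategy then pays for both terms, so the losses add instead of multiplying.

We follow this plan, using the cascade of a random static seed set as the threshold. The three upper bounds differ in how they control the surplus.

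- Theorem 3 is the closest analogue. The decision to seed a vertex is independent of its outgoing arcs, just as the decision to open a box is independent of its value.
- In general triggering models this independence fails. Theorem 2 replaces it with a likelihood ratio.
- Theorem 1(a) uses a balanced threshold and a second-moment bound.

The lower bounds need a separate construction, suggested by the extremal case of that second-moment bound.

## 2. Preliminaries

For $x\in[0,1]^V$, let $|x|=\sum_v x_v$. Let $Z_x$ contain each vertex $v$ with probability $x_v$, independently of everything else. Put $F(x)=\mathbb E\,\sigma(Z_x)$.

The function $\sigma$ is monotone and submodular [KKT03], and $\sigma(\emptyset)=0$. We use two standard facts about such functions [CCPV11].

- If $|x|\le k$, pipage rounding gives a set $S$ with $|S|\le k$ and $\sigma(S)\ge F(x)$.
- The map $s\mapsto F(sx)$ is concave on $[0,1]$, so $F(sx)\ge sF(x)$.

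Together they give
$$F(x)\le\max\{1,|x|/k\}\cdot\mathrm{Stat}_k. \tag{1}$$

For a vertex $u$, let $Q_u$ be the set of vertices that have a live path to $u$, including $u$ itself. Thus $u\in R(S)$ if and only if $S\cap Q_u\neq\emptyset$.

In the upper bounds we may assume that the policy is deterministic, by fixing its random bits.

## 3. Full adoption: the upper bound

We prove Theorem 1(a).

**A balanced threshold.** Give a simple path $P=(v_0,\dots,v_r)$, $r\ge0$, the weight
$$\omega_x(P)=\prod_{i=1}^r b_{v_{i-1}v_i}(1-x_{v_i}).$$
This is the probability that $P$ is live and $v_1,\dots,v_r\notin Z_x$. Let $m_x(v)$ be the total weight of the simple paths that start at $v$.

Each vertex of $R(Z_x)$ is the end of exactly one live simple path whose first vertex, and no other, lies in $Z_x$. That path is found by following parents until $Z_x$ is first met. Hence
$$F(x)=\sum_v x_v\,m_x(v). \tag{2}$$

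Fix $\lambda>\mathrm{Stat}_k/k$. Consider the continuous map of $[0,1]^V$ to itself whose $v$-th coordinate is
$$\min\{1,\max\{0,\;x_v+m_x(v)-\lambda\}\}.$$
By Brouwer's theorem it has a fixed point $x$. At this point,
$$x_v>0\ \Rightarrow\ m_x(v)\ge\lambda,\qquad x_v<1\ \Rightarrow\ m_x(v)\le\lambda. \tag{3}$$
By (2) and (3), $F(x)\ge\lambda|x|$. If $|x|>k$, this contradicts (1). So $|x|\le k$, and $F(x)\le\mathrm{Stat}_k$. Write $Z=Z_x$.

**The surplus.** Write $u\sim u'$ if $Q_u\cap Q_{u'}\ne\emptyset$. Since every vertex has at most one parent, this is an equivalence relation. Each set $R(\{v\})$ lies in a single class.

Let $C_1,C_2,\dots$ be the intersections of the classes with $V\setminus R(Z)$. For every $\theta>0$ and every $S$ with $|S|\le k$,
$$|R(S)|\le|R(Z)|+k\theta+\sum_i(|C_i|-\theta)^+\le|R(Z)|+k\theta+\frac1{4\theta}\sum_i|C_i|^2. \tag{4}$$

We bound the last sum by a tree-graph argument in the style of [AN84]. It counts the ordered pairs $u\sim u'$ outside $R(Z)$.

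Given such a pair, follow parents from $u'$ until first meeting $Q_u$, say at $w$. Then there are live simple paths $P$ from $w$ to $u$ and $P'$ from $w$ to $u'$ that share only $w$. Neither path meets $Z$, because $u,u'\notin R(Z)$.

For fixed paths $P,P'$ that share only their first vertex $w$, this event has probability $(1-x_w)\,\omega_x(P)\,\omega_x(P')$. The two paths determine $(u,u')$. So by (3),
$$\mathbb E\sum_i|C_i|^2\le\sum_w(1-x_w)\,m_x(w)^2\le n\lambda^2 .$$

Take $\theta=\frac\lambda2\sqrt{n/k}$ in (4), maximize over $S$, and take expectations. This gives
$$\mathrm{Pro}_k\le\mathrm{Stat}_k+\lambda\sqrt{nk}.$$
Letting $\lambda\downarrow\mathrm{Stat}_k/k$ proves Theorem 1(a). ∎

## 4. Full adoption: the lower bounds

The proof above suggests what an extremal instance should look like. Every vertex should have influence about $\sqrt n$, while a few random vertices reach a constant fraction of the graph.

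A Wright–Fisher population, in which each individual picks a uniform parent in the previous generation, has this property. The difficulty is to let a policy *find* the lucky vertices. We arrange this by introducing the founders one at a time.

### 4.1 The graph

Fix integers $N\ge3$ and $L\ge2$. The uniform LT instance $G(N,L)$ has layers $t=0,\dots,2NL-1$. Layer $t$ has
$$W_t=\min\{N,\lfloor t/L\rfloor+1\}$$
vertices.

For $j=1,\dots,N$, layer $t_j=(j-1)L$ contains one *source* $s_j$, which has no in-neighbours. Every other vertex picks its parent uniformly from the preceding layer. Note that layer $t+1$ has exactly $W_t$ non-source vertices.

Put $M=NL-1$, and call the layers after $M$ the *tail*. The tail has $N^2L$ vertices and no sources. The whole graph has at most $2N^2L$ vertices.

If a vertex $v$ reaches $y$ vertices of a layer $t$ at or after its own, then it reaches $\mathrm{Bin}(W_t,y/W_t)$ vertices of layer $t+1$. This has mean $y$. So in expectation $v$ reaches exactly one vertex in each layer from its own onwards, and
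$$\sigma(S)\le 2NL\,|S|\quad\text{for every seed set }S. \tag{5}$$

### 4.2 The policy

Call a layer *full* if all its vertices are active. The following policy looks only at the set of active vertices.

> Seed $s_1$. While layer $M$ is not full, find the last full layer $f<M$ and seed the source in layer $f+1$.

This is well defined. Layer $0$ is full after the first seed. If layer $f$ is full, then all non-source vertices of layer $f+1$ are active. As layer $f+1$ is not full, it contains an inactive source. Seeding that source makes the layer full, so the policy terminates. When it does, the whole tail is active.

Let $X^j_t$ be the number of vertices in layer $t$ that are reachable from $\{s_j,\dots,s_N\}$. Call $j$ **persistent** if $X^j_t\ge1$ for all $t_j\le t\le M$. Let $K$ be the number of persistent indices.

**Lemma 4.** The policy uses at most $K$ seeds.

*Proof.* Every vertex is reachable from some source, so $1$ is persistent.

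Suppose the policy is about to seed $s_j$ with $j\ge2$. Then layer $t_j-1$ is full, and every layer $t\in[t_j,M]$ contains an inactive vertex. The chain of parents of such a vertex cannot enter the full layer $t_j-1$. It therefore ends at a source $s_i$ with $i\ge j$, and so $X_t^j\ge1$. Thus $j$ is persistent. ∎

### 4.3 Few indices are persistent

**Lemma 5.** Let $Y\sim\mathrm{Bin}(W,x/W)$ with $1\le x\le W/2$. Then $\mathbb E[Y\ln Y]\ge x\ln x+\frac16$, where $0\ln0=0$.

*Proof.* The fourth derivative of $y\ln y$ is positive. So for $y\ge0$ and $d=y-x$, Taylor's theorem gives
$$y\ln y\ge x\ln x+(1+\ln x)\,d+\frac{d^2}{2x}-\frac{d^3}{6x^2}.$$
Let $p=x/W\le\frac12$. The first three central moments of $Y$ are $0$, $x(1-p)$ and $x(1-p)(1-2p)$. Hence
$$\mathbb E[Y\ln Y]-x\ln x\ge(1-p)\Bigl(\frac12-\frac{1-2p}{6x}\Bigr)\ge\frac12\cdot\frac13 .\qquad∎$$

**Lemma 6.** If $L\ge24\ln N$, then $\mathbb EK\le12\ln N$.

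*Proof.* Let $A=2\ln N$ and $\varphi(y)=y(A-\ln y)$. This function is concave, with $\varphi(0)=0$ and $\varphi(1)=A$. It satisfies
$$\varphi(y+1)\le\varphi(y)+A\quad(y\ge0),\qquad \varphi(y)\ge Ay/2\quad(0\le y\le N). \tag{6}$$

Fix $j$ and write $X_t=X^j_t$, so that $X_{t_j}=1$. Let $t\ge t_j$, and condition on the parents chosen up to layer $t$. Then $X_{t+1}$ is distributed as $\mathrm{Bin}(W_t,X_t/W_t)$, plus $1$ if layer $t+1$ contains a source.

Let $\tau$ be the first $t\ge t_j$ at which $X_t=0$, or $X_t>j/2$, or $t=M$. For $t_j\le t<\tau$ we have $1\le X_t\le j/2\le W_t/2$. So Lemma 5 and (6) give
$$\mathbb E[\varphi(X_{t+1})\mid\text{layers}\le t]\le\varphi(X_t)-\tfrac16+A\cdot\mathbf 1[\text{layer }t+1\text{ has a source}].$$

Put $D=\tau-t_j$. At most $D/L$ of the layers in $(t_j,\tau]$ contain a source, and $A/L\le\frac1{12}$. Optional stopping at the bounded time $\tau$ therefore gives
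$$\mathbb E\,\varphi(X_\tau)+\tfrac1{12}\,\mathbb ED\le A .$$
Both terms on the left are nonnegative. So $\mathbb E\,\varphi(X_\tau)\le A$ and $\mathbb ED\le12A\le L$.

If $j$ is persistent, then $X_\tau>j/2$ or $\tau=M$. By (6) and Markov's inequality,
$$\Pr[X_\tau>j/2]\le\frac4j,\qquad \Pr[\tau=M]\le\frac{L}{(N-j+1)L-1}\le\frac2{N-j+1}.$$
Summing over $j$ gives $\mathbb EK\le6(1+\ln N)\le12\ln N$, since $N\ge3$. ∎

### 4.4 Proof of Theorem 1(b)

Set
$$L=\lceil24\ln n\rceil,\qquad N=\lfloor\sqrt{n/(2k)}\rfloor,\qquad m=\lfloor k/L\rfloor\ge \frac{k}{2L}.$$
If $N<3$, the claimed ratio is below $1$ and there is nothing to prove.

Otherwise take $m$ disjoint copies of $G(N,L)$. They have at most $2mN^2L\le2kN^2\le n$ vertices in total. Add isolated vertices to reach exactly $n$. By (5), $\mathrm{Stat}_k\le2kNL$.

Run the policy in each copy, and abandon a copy if it would need more than $L$ seeds. This uses at most $mL\le k$ seeds. By Lemma 6, $\mathbb EK\le L/2$. So by Lemma 4 and Markov's inequality, each tail is fully activated with probability at least $\frac12$. Hence
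$$\mathrm{Full}_k\ge\frac{mN^2L}{2}\ge\frac{kN^2}{4}\ge\frac N{8L}\,\mathrm{Stat}_k.\qquad∎$$

### 4.5 Proof of Theorem 1(c)

Use $G(N,L)$ with $L=N^2+1$. For $2\le j\le N$, let $Y_j=X^j_{t_j+L-1}$ and $p_j=\Pr[Y_j\ge1]$.

The variable $Y_j$ depends only on the parents chosen in layers $t_j+1,\dots,t_j+L-1$. So the $Y_j$ are independent. If $j$ is persistent, then $Y_j\ge1$.

One step $y\mapsto\mathrm{Bin}(j,y/j)$ preserves the mean of $y$ and multiplies the mean of $y(j-y)$ by $1-1/j$. Therefore
$$\mathbb EY_j=1,\qquad \mathbb E[Y_j(j-Y_j)]=(j-1)(1-1/j)^{N^2}\le(j-1)e^{-N}.$$
The first identity gives $\Pr[Y_j=j]\le1/j\le p_j$. The second gives $\Pr[0<Y_j<j]\le e^{-N}$. Thus $1/j\le p_j\le1/j+e^{-N}$, and for $N\ge3$,
$$\prod_{j=2}^N(1-p_j)\ge(1-2Ne^{-N})\prod_{j=2}^N\Bigl(1-\frac1j\Bigr)\ge\frac1{2N}.$$

If exactly $k-1$ of the $Y_j$ are positive, then $K\le k$. So for fixed $k$ and $N\to\infty$,
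$$\Pr[K\le k]\ge\frac1{2N}\sum_{\substack{J\subseteq\{2,\dots,N\}\\|J|=k-1}}\ \prod_{j\in J}\frac1j=(1+o(1))\,\frac{\ln^{k-1}N}{2N\,(k-1)!}.$$

By Lemma 4, $\mathrm{Full}_k\ge N^2L\Pr[K\le k]$. Together with (5), this gives
$$\frac{\mathrm{Full}_k}{\mathrm{Stat}_k}\ge(1+o(1))\,\frac{\ln^{k-1}N}{4\,k!}.$$
The graph has at most $4N^4$ vertices. Take $N=\lfloor(n/4)^{1/4}\rfloor$ and pad with isolated vertices. ∎

## 5. Myopic feedback in every triggering model

We prove Theorem 2. Let $T$ be the random seed set of a myopic policy. Let $T'$ be a copy of $T$ that is independent of the live arcs. This is the "random path" static strategy of [GNS16, BSZ19].

Fix a vertex $u$ and write $Q=Q_u$. We show that
$$\Pr[T\cap Q\ne\emptyset]\le e\,\Pr[T'\cap Q\ne\emptyset]. \tag{7}$$
Summing (7) over $u$ bounds the value of the policy by $e\,\mathbb E\sigma(T')\le e\,\mathrm{Stat}_k$.

The event $\{Q=q\}$ depends only on $(\mathrm{In}(w))_{w\in q}$, and it implies $\mathrm{In}(w)\subseteq q$ for all $w\in q$. Call $q$ *possible* if $\Pr[Q=q]>0$. For a possible $q$ and a set $S$, define
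$$\beta(S,q)=\prod_{w\in q}\Pr[\mathrm{In}(w)\cap S=\emptyset].$$
If $S\cap q=\emptyset$, then $\beta(S,q)>0$. So we can define a nonnegative score, made of a threshold part and a surplus part:
$$g(S,q)=\begin{cases}e-1&\text{if }S\cap q\ne\emptyset,\\[2pt] 1/\beta(S,q)-1&\text{if }S\cap q=\emptyset.\end{cases}$$

The first lemma says that a static set pays for both parts of its score.

**Lemma 7.** For every fixed set $S$, $\ \mathbb E\,g(S,Q)\le e\,\Pr[S\cap Q\ne\emptyset]$.

*Proof.* Form a new triggering model by conditioning each $\mathrm{In}(w)$ to avoid $S$, whenever this event has positive probability. Let $q$ be possible and disjoint from $S$. In the new model, $\{Q=q\}$ has probability $\Pr[Q=q]/\beta(S,q)$.

These probabilities sum to at most $1$. Subtracting $\Pr[S\cap Q=\emptyset]$ gives
$$\sum_{q\text{ possible},\ q\cap S=\emptyset}\Pr[Q=q]\Bigl(\frac1{\beta(S,q)}-1\Bigr)\le\Pr[S\cap Q\ne\emptyset].$$
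The sets $q$ that meet $S$ contribute $(e-1)\Pr[S\cap Q\ne\emptyset]$. ∎

The second lemma says that the score bounds the adaptive policy.

**Lemma 8.** For every possible $q$, $\ \Pr[T\cap q\ne\emptyset\mid Q=q]\le\mathbb E\,g(T,q)$. The expectation on the right is unconditional.

*Proof.* Let $\eta=(\mathrm{In}(w))_{w\notin q}$. It is independent of $\{Q=q\}$, so it suffices to prove the inequality for each fixed $\eta$.

On the event $\{Q=q\}$, a seed outside $q$ has no live arc into $q$, so its feedback is determined by $\eta$. On this event, $\eta$ therefore determines the sequence of seeds up to and including the first seed in $q$.

If this sequence never meets $q$, the left side is $0$ and we are done. Otherwise write it as $v_1,\dots,v_{r+1}$, where $v_1,\dots,v_r\notin q$ and $v_{r+1}\in q$. We must show that $\mathbb E[g(T,q)\mid\eta]\ge1$.

Draw $(\mathrm{In}(w))_{w\in q}$ from its unconditional law. Let $I$ be the least $i\le r$ such that $v_i$ has a live arc into $q$, and let $I=r+1$ if there is none. The feedback from $v_1,\dots,v_{I-1}$ is the same as before, so the policy seeds $v_1,\dots,v_I$.

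Put $\beta_i=\beta(\{v_1,\dots,v_i\},q)$, with $\beta_0=1$. Then $\Pr[I>i\mid\eta]=\beta_i$ for $0\le i\le r$. Let $\psi(s)=\min\{e-1,\,1/s-1\}$, which is nonincreasing on $(0,1]$.

- If $I=i\le r$, then either $T$ meets $q$ or $\beta(T,q)\le\beta_i$. In both cases $g(T,q)\ge\psi(\beta_i)$.
- If $I=r+1$, then $T$ meets $q$, and $g(T,q)=e-1$.

Therefore
$$\mathbb E[g(T,q)\mid\eta]\ge\sum_{i=1}^r(\beta_{i-1}-\beta_i)\,\psi(\beta_i)+\beta_r(e-1)\ge\int_0^1\psi(s)\,ds=\frac{e-1}e+\frac1e=1.\qquad∎$$

Averaging Lemma 8 over $q$ gives $\Pr[T\cap Q\ne\emptyset]\le\mathbb E\,g(T',Q)$. Applying Lemma 7 to each value of $T'$ gives (7). This proves Theorem 2. ∎

The proof never uses the budget, because the static set is one that the policy itself produces. So Theorem 2 holds for an arbitrary family of feasible seed sets.

## 6. Myopic feedback in the independent cascade model

We prove Theorem 3. In IC, the sets $\mathrm{Out}(v)$ are independent.

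Let $\Phi=(\mathrm{Out}(v))_v$ and $\Phi'=(\mathrm{Out}'(v))_v$ be independent realizations. Run the policy on $\Phi'$ and let $T$ be its seed set. Put $x_v=\Pr[v\in T]$, so that $|x|\le k$. Let $Z=Z_x$ be independent of $\Phi$ and $\Phi'$.

Following the decoupling idea of [PC19], form a hybrid realization $\Psi$. It uses $\mathrm{Out}'(v)$ for $v\in T$ and $\mathrm{Out}(v)$ for $v\notin T$. The policy never sees the arcs leaving non-seeds, so $(T,\Psi)$ has the same law as $(T,\Phi')$.

Fix a vertex $u$. In the realization $\Phi$, let $Q=Q_u$. Let $Q^{-v}\subseteq Q$ be the set of vertices with a live path to $u$ that avoids $v$, so that $Q^{-u}=\emptyset$. The set $Q^{-v}$ does not contain $v$ and does not depend on $\mathrm{Out}(v)$. Define the event
$$B_v=\{v=u\ \text{ or }\ \mathrm{Out}'(v)\cap Q^{-v}\ne\emptyset\}.$$

**Threshold and surplus.** Suppose that $T$ reaches $u$ in $\Psi$, and take a shortest live path from $T$ to $u$. It starts at some $v\in T$ and contains no other vertex of $T$. All its arcs after the first are then live in $\Phi$, so $B_v$ holds. Hence
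$$\mathbf 1[T\text{ reaches }u\text{ in }\Psi]\le\mathbf 1[Z\cap Q\ne\emptyset]+\sum_v\mathbf 1[v\in T]\,\mathbf 1[B_v]\,\mathbf 1[Z\cap Q^{-v}=\emptyset]. \tag{8}$$

**The expected surplus.** The event $\{v\in T\}$ is determined by $(\mathrm{Out}'(w))_{w\ne v}$. It is therefore independent of $(\mathrm{Out}'(v),\Phi,Z)$. So the $v$-th term of the sum in (8) has expectation
$$\begin{aligned}
x_v\Pr[B_v,\ Z\cap Q^{-v}=\emptyset]&=x_v\Pr[v\in Q,\ Z\cap Q^{-v}=\emptyset]\\
&=\Pr[v\in Z\cap Q,\ Z\cap Q^{-v}=\emptyset].
\end{aligned}\tag{9}$$
The first equality replaces $\mathrm{Out}'(v)$ by $\mathrm{Out}(v)$; both are independent of $(Q^{-v},Z)$. The second uses $v\notin Q^{-v}$.

The events in the last line of (9) are disjoint for different $v$. To see this, let $v^*$ be a vertex of $Z\cap Q$ that is closest to $u$ in $\Phi$. A shortest live path from $v^*$ to $u$ contains no other vertex of $Z$. So $v^*\in Z\cap Q^{-v}$ for every $v\in Z\setminus\{v^*\}$, and only the event for $v^*$ can hold.

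Each of these events implies $Z\cap Q\ne\emptyset$. Taking expectations in (8) now gives
$$\Pr[\text{the policy activates }u]\le2\Pr[Z\cap Q\ne\emptyset].$$
Summing over $u$ and using (1), the value of the policy is at most $2F(x)\le2\,\mathrm{Stat}_k$. ∎

## 7. What remains open

For $k\ge\lceil24\ln n\rceil$, the bounds in Theorem 1 differ by a factor $O(\log n)$. We do not know the right order for constant $k$. We also do not claim that the constants $e$ and $2$ are optimal.

Our results do not improve the bounds of [AH26] for IC with full-adoption feedback. Of the four combinations of IC or LT with the two kinds of feedback, it is now the only one for which boundedness of the gap is undecided.
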